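\documentclass[12pt]{iopart}
\eqnobysec

\begin{document}

\title[Parity and Hamiltonian walks on fractals]
{Parity and the scaling of closed Hamiltonian walks on $n$-simplex fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scaling form of the number of closed Hamiltonian walks on
the $n$-simplex fractal for all but finitely many $n$. On a lattice with $N$
sites this number is of order $\omega^N$ for every odd $n$. For every
sufficiently large even $n$ it is asymptotic to a constant times
$\omega^N\mu^{N^\sigma}$, with $0<\mu<1$ and $\sigma=\ln 2/\ln n$. This parity
rule had been inferred from numerical iteration at small $n$. The proof rests
on a monotonicity property of the recursion relations and needs none of their
coefficients. We also show that $\mathrm{e}\omega=n-\frac12\ln n+O(1)$, and
that $\omega$ lies below the Flory value for all $n\geq49$.
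\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian walk (HW) passes exactly once through each site of a lattice.
Such walks are the simplest model of a compact polymer. On a homogeneous
$d$-dimensional lattice with $N$ sites, a surface tension argument \cite{OPB}
suggests that their number behaves as $\omega^N\mu^{N^\sigma}N^a$, where
$\omega$ is the connectivity constant, $\mu<1$ and $\sigma=(d-1)/d$. Finitely
ramified fractals are among the few lattices on which the corrections to
$\omega^N$ can be examined exactly \cite{Bradley,SE,CC}.

We consider the $n$-simplex lattices \cite{Dhar}, with $n\geq3$. The simplex
of order 1 is the complete graph $K_n$, and all its sites are corners. The
simplex of order $l+1$ consists of $n$ blocks of order $l$. For $u\neq v$,
corner $v$ of block $u$ is linked to corner $u$ of block $v$, while corner $v$
of block $v$ becomes the $v$th corner of the whole. At order $l$ there are
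$N=n^l$ sites, and we write $C_l$ for the number of closed HWs.

Bradley \cite{Bradley} found a stretched exponential factor $\mu^{N^\sigma}$
for $n=4$. Staji\'c and Elezovi\'c-Had\v zi\'c \cite{SE} generated the
recursion relations for $n=5$ and $n=6$ by computer, and found this factor in
the second case only. Elezovi\'c-Had\v zi\'c, Mar\v ceti\'c and Maleti\'c
\cite{EMM} then formulated the general rule that it occurs precisely for even
$n$. They traced it to a fixed point of the recursion at which every block is
crossed by the largest possible number of strands. That the iteration actually
reaches this fixed point was observed numerically for small $n$. To our
knowledge it has not been proved for any infinite set of $n$. The analogous
step for a family of three-dimensional gaskets is singled out as an unproved
assumption in \cite{LE}.

Here we prove the following statements.
\begin{itemize}
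\item For every odd $n$,
\begin{equation}
\ln C_l=N\ln\omega+O(1)\qquad(l\to\infty). \label{odd}
\end{equation}
\item There is an $n_0$ such that for every even $n\geq n_0$,
\begin{equation}
C_l=(\alpha+o(1))\,\omega^N\mu^{N^\sigma},\qquad
\sigma=\frac{\ln2}{\ln n}\qquad(l\to\infty), \label{even}
\end{equation}
where $\alpha>0$ and $0<\mu<1$ depend on $n$.
\item For every $n$,
\begin{equation}
[(n-2)!]^{1/(n-1)}\leq\omega\leq[n!\,(n-2)!]^{1/(2n)}. \label{bounds}
\end{equation}
\end{itemize}
The main result is (\ref{even}). We obtain it by comparing the numbers of
configurations with $k+1$ and with $k$ strands, and showing that the smallest
of these ratios, suitably normalized, increases with $l$. For even $n<n_0$ we
obtain only a criterion for (\ref{even}).

Section 2 expresses the recursion relations as sums over Euler circuits. Odd
and even $n$ are treated in sections 3 and 4, and the connectivity constant in
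section 5. Section 6 discusses the results and their limits. Two estimates
needed in section 4 are derived in the appendices.

\section{Recursion relations for arbitrary $n$}

Let $m=\lfloor n/2\rfloor$. For $1\leq k\leq m$, let $C_{k,l}$ count the
systems of $k$ disjoint paths that cover the simplex of order $l$ and join
$2k$ prescribed corners in prescribed pairs. Every permutation of the corners
extends to a symmetry of the lattice, so the prescription is irrelevant. Given
$k$ paths, there are $(2k-2)!!=2^{k-1}(k-1)!$ ways of pairing their ends to
form a single cycle. Accordingly we put
\[
a_{k,l}=(2k-2)!!\,C_{k,l},\qquad r_{k,l}=\frac{a_{k+1,l}}{a_{k,l}},\qquad
t_l=\min_{1\leq k<m}r_{k,l}.
\]
We often omit $l$ and mark order $l+1$ by a prime. Distributing $n-2k$ sites
along $k$ paths gives the initial values
\begin{equation}
C_{k,1}=\frac{(n-k-1)!}{(k-1)!},\qquad r_{k,1}=\frac2{n-k-1}. \label{init}
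\end{equation}

Let $G$ be a multigraph on $\{1,\dots,n\}$ with even degrees
$d_v=2k_v\leq2m$. A choice of \emph{transitions} pairs the half-edges at each
vertex, and so divides the edges into closed trails. A choice that gives a
single trail is an Euler \emph{circuit}. If $G$ is connected and has
$\mathrm{ec}(G)$ circuits, define
\[
\beta(G)=\frac{\mathrm{ec}(G)}{\prod_v(2k_v-2)!!},\qquad
W(G)=\beta(G)\prod_v a_{k_v}.
\]
Thus each circuit carries the weight $\prod_vC_{k_v}$, which depends only on
the degrees. For disconnected graphs, including those with an isolated vertex,
we set $\beta=W=0$. The weight $W(\mathcal F)$ of a family is the sum of the
weights of its members.

For $0\leq k\leq m$, let $\Omega_k$ be the family of multigraphs with even
degrees that consist of the $k$ \emph{external} edges
$\{1,2\},\dots,\{2k-1,2k\}$ and any set of \emph{internal} edges of $K_n$. An
internal edge may be parallel to an external one. The words adjacent,
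neighbour and non-edge will refer to internal edges only. Then
\begin{equation}
C'=W(\Omega_0),\qquad a'_k=W(\Omega_k)\quad(1\leq k\leq m). \label{rec}
\end{equation}
Indeed, $a_k'$ counts the path systems of order $l+1$ that the external edges,
placed between the corners, close into one cycle. Contracting each block turns
such a cycle into a circuit of a graph in $\Omega_k$. Given this circuit,
block $v$ can be filled in $C_{k_v}$ ways. The same argument applies to closed
HWs.

\section{Hamiltonian walks for odd $n$}

In this section and in section 4.1, $n$ is fixed, and both the implied
constants and the positive constants $\kappa$ may depend on it.

Let $1\leq h<n/2$. Place the vertices in order on a circle and join each to
the $h$ nearest ones on either side. This graph is connected and $2h$-regular,
and it contains $\{1,2\},\{3,4\},\dots$. Declaring the first $k$ of these
edges external gives
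\begin{equation}
W(\Omega_k)\geq\kappa a_h^n\qquad(0\leq k\leq m,\ 1\leq h<n/2). \label{reg}
\end{equation}
For even $n$, the graph $K_n$ with $m$ external edges added also gives
$a_m'\geq\kappa a_m^n$. Let $M_l=\max_ka_{k,l}$. Since
$W(\Omega_k)=O(M_l^n)$, we have $\ln M_{l+1}=n\ln M_l+O(1)$ for either parity.
Dividing by $n^{l+1}$ and summing shows that, for some $\omega$,
\begin{equation}
\ln M_l=n^l\ln\omega+O(1). \label{max}
\end{equation}
If $n$ is odd, (\ref{reg}) covers every $h\leq m$. Hence $C_{l+1}$ is of order
$M_l^n$, which proves (\ref{odd}).

\section{Hamiltonian walks for even $n$}

\subsection{Two possible behaviours}

Let $n=2m\geq4$ and $z_l=\max_{k<m}a_{k,l}/a_{m,l}$. If $\inf_lz_l>0$, then by
(\ref{reg}) all $W(\Omega_k)$ are of order $M_l^n$. In this case the ratios
$r_{k,l}$ stay in a compact subset of $(0,\infty)$, and (\ref{odd}) holds.

We show that otherwise (\ref{even}) holds. In $\Omega_k$ the $n-2k$ vertices
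without an external edge have $k_v<m$. Hence $a_k'/a_m'=O(z^{n-2k})$ for
$z\leq1$. In particular $z'=O(z^2)$, so $\inf_lz_l=0$ implies $z_l\to0$.

Put $x=a_{m-1}/a_m$ and $y=\max_{k\leq m-2}a_k/a_m$, with $y=0$ if $m=2$. Call
a graph in $\Omega_k$ \emph{full} if its non-edges form a perfect matching of
the last $n-2k$ vertices. Full graphs are connected, so for large $l$
\[
x'\geq\kappa x^2,\qquad y'=O(\max(x,y)^4).
\]
The first inequality gives $|\ln x_l|=O(2^l)$. If $y_l>x_l$ for all large $l$,
the second would give $\ln y_l\leq-\kappa4^l$, a contradiction. Thus
$y_l\leq x_l$ for arbitrarily large $l$. For such $l$ we have
$y'=O(x^4)=O(x'^2)$, and by induction $y=O(x^2)$ from then on. Therefore the
full graphs dominate:
\begin{equation}
W(\Omega_k)=b_k\,a_m^n\,x^{n-2k}(1+O(x)),\qquad b_k>0. \label{full}
\end{equation}

A recursion $u_{l+1}=qu_l+o(1)$ with $q>1$ implies
$u_l=\mathrm{const}\cdot q^l+o(1)$. We apply this with $q=2$ to
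$\ln(b_{m-1}x_l/b_m)$, and with $q=n$ to $\ln(b_m^{1/(n-1)}a_{m,l})$. It shows
that $x_l$ and $a_{m,l}$ are asymptotic to constant multiples of
$\lambda^{2^l}$ and $\omega^{n^l}$, where $0<\lambda<1$ because $x_l\to0$.
Writing $C_{0,l}=C_l$, we obtain from (\ref{full})
\begin{equation}
C_{k,l}=(\alpha_k+o(1))\,\omega^N\lambda^{(m-k)2^l},\qquad\alpha_k>0,\quad
0\leq k\leq m. \label{allk}
\end{equation}
As $2^l=N^\sigma$, this contains (\ref{even}), with $\mu=\lambda^m$. These are
the forms proposed in \cite{EMM}.

It remains to show that the ratios cannot stay in a compact set. For this we
regard (\ref{rec}) as a map on arbitrary positive vectors $(a_1,\dots,a_m)$.

\subsection{Two operations on Euler circuits}

The operations below are standard in the theory of circuit partitions; see
\cite{Kotzig}, and \cite{PY} for a recent use. We need their effect on
$\beta$.

\emph{Insertion.} Let a connected graph $G^+$ arise from $G$ by replacing an
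edge $xy$, possibly a loop, with a path $xvy$, where $v\neq x,y$. The visits
to $v$ cut a circuit of $G^+$ into excursions. Let $p$ be the fraction of
circuits in which the two new edges belong to the same excursion. Then
\begin{equation}
\beta(G)=(1-p)\,\beta(G^+). \label{ins}
\end{equation}
If $v$ is isolated in $G$, both sides vanish. Otherwise, call a choice of
transitions away from $v$ admissible if it closes no trail. It then extends to
exactly $(2k_v-2)!!$ circuits. So $\beta$ is the number of admissible choices
divided by $\prod_{u\neq v}(2k_u-2)!!$. A choice is admissible for $G$
precisely when it is admissible for $G^+$ and puts the new edges on different
excursions. This proves (\ref{ins}).

It follows that an insertion multiplies $W$ by at least $r_{k_v}\geq t$. The
same description of $\beta$ shows that adding a loop to a connected graph
leaves $\beta$ unchanged. A cycle of length $q$ is a loop followed by $q-1$
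insertions, so adding it multiplies $W$ by at least $t^q$.

\emph{Switching.} Let $G^*$ arise from $G$ by replacing two edges $xy$, $uv$
with $xu$, $yv$. If a path of length at most $q$ joins the new edges in $G^*$,
then
\begin{equation}
\beta(G^*)\geq\beta(G)/(q+2). \label{sw}
\end{equation}
To see this, keep the transitions of a circuit of $G$. In $G^*$ they give
either a circuit or two closed trails, one through each new edge. In the
second case, consider the chain formed by the new edges and a shortest path
between them. Two consecutive edges of the chain lie on different trails, and
exchanging their partners at the common vertex merges the trails. There are at
most $q+1$ places for this exchange, so the resulting map between circuits is
at most $(q+2)$-to-one.

The inverse of an insertion will be called a \emph{removal}. It is the switch
$xv,yv\to xy,vv$ followed by deletion of the loop. Hence (\ref{sw}) also holds
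for a removal that leaves $v$ within distance $q$ of $x$.

\subsection{Adding one strand}

Fix $1\leq k<m$ and put $i=2k+1$, $j=2k+2$. For $s=0,1,2$, let $\mathcal A_s$
consist of the multigraphs with even degrees that have the first $k$ external
edges, exactly $s$ edges $ij$, and any other internal edges. Then
\[
\Omega_k=\mathcal A_0\cup\mathcal A_1,\qquad
\Omega_{k+1}=\mathcal A_1\cup\mathcal A_2,
\]
where the edge $ij$ of $\mathcal A_1$ is read as internal in the first union
and as external in the second.

Among the other $n-2$ vertices, let $B$ be the set adjacent to both $i$ and
$j$, and $R$ the set adjacent to neither. The rest are \emph{private}
neighbours of $i$ or of $j$, and $\nu$ is their total number. If $\nu=0$ we
call $i$ and $j$ \emph{twins}. Let $\mathcal T_s\subset\mathcal A_s$ be the
family with $\nu=0$, and let $T_s=W(\mathcal T_s)$. Adding a cycle of length
two gives
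\begin{equation}
T_2\geq t^2T_0. \label{T20}
\end{equation}

Let $G\in\mathcal A_{s+1}$, and let $x$ be a private neighbour of $i$.
Replacing the path $xij$ by the edge $xj$ gives a graph $G_x\in\mathcal A_s$.
(If there are two edges $ij$, we always use the external one.) By (\ref{ins}),
with the corresponding fraction $p_x$,
\begin{equation}
W(G_x)=(1-p_x)\,W(G)/r_{k_i-1}. \label{flip}
\end{equation}
If $k_i=1$, then $p_x=1$ and the right side is read as zero. Private
neighbours of $j$ are treated symmetrically. The map $(G,x)\mapsto(G_x,x)$ is
a bijection onto the graphs of $\mathcal A_s$ with one private neighbour
chosen. It preserves $\nu$, $B$ and all edges away from $i$ and $j$.

For $G\in\mathcal A_1\cup\mathcal A_2$ with $\nu>0$, define the \emph{surplus}
\begin{equation}
\gamma(G)=W(G)-\frac t\nu\sum_xW(G_x)\ \geq\ \frac{W(G)}\nu\sum_xp_x\ \geq\ 0,
\label{sur}
\end{equation}
and let $\Gamma$ be the sum of all surpluses. The bijection yields the
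identity
\begin{equation}
a'_{k+1}-ta'_k=\Gamma+T_1+T_2-t(T_0+T_1). \label{id}
\end{equation}
Thus only twins can prevent the smallest ratio from growing.

We need a lower bound on $\Gamma$. Let
$\mathcal G\subset\mathcal A_1\cup\mathcal A_2$ be the family in which both
$i$ and $j$ have a private neighbour. Then
\begin{equation}
0<W(\mathcal G)\leq4n^4\,\Gamma. \label{gain}
\end{equation}
The first inequality holds because $\mathcal G$ contains the cycle
$1,2,\dots,n$. For the second, cut a circuit into arcs at its visits to $i$
and $j$, and call an arc \emph{crossing} if it joins $i$ to $j$. Call the
circuit \emph{good} if an edge from $i$ or $j$ to a private neighbour lies on
a crossing arc.

Given the arcs, the excursion from $i$ that begins with $ij$ ends with one of
the other crossing arcs. There are fewer than $n$ of them, and by symmetry
they are equally likely. The same holds for $j$. Hence $n\sum_xp_x$ is at
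least the fraction of good circuits. By (\ref{sur}), the good circuits have
total weight at most $n^2\Gamma$.

If a circuit of $G\in\mathcal G$ is not good, take private neighbours $x$ of
$i$ and $y$ of $j$, and switch $ix,jy\to iy,jx$. Apply the map used for
(\ref{sw}), with $ij$ as the joining path. It changes transitions only at $i$
or $j$, so the two affected arcs become crossing and the new circuit is good.
This preserves the weight and is at most $3n^2$-to-one. Thus
$W(\mathcal G)\leq(1+3n^2)n^2\Gamma$, which gives (\ref{gain}).

\subsection{Growth of the smallest ratio}

Suppose first that $t\geq\sqrt n$. In $\mathcal T_1$ the degree of $i$ is
$|B|+1$, so $|B|$ is odd. \emph{Since $n$ is even, $R$ cannot be empty.}
Inserting a vertex of $R$ into $ij$ maps $\mathcal T_1$ to $\mathcal T_0$, at
most $n$-to-one. Hence $tT_1\leq nT_0\leq t^2T_0$. By (\ref{T20}), the right
side of (\ref{id}) is at least $\Gamma+(t-1)(tT_0-T_1)>0$. So for every even
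$n\geq4$,
\begin{equation}
t\geq\sqrt n\quad\Longrightarrow\quad t'>t. \label{late}
\end{equation}

The iteration starts far from this range, at $t_1=2/(n-2)$. Two estimates
cover the gap. In Appendix A we find an absolute constant
$0<\epsilon\leq0.1$ such that, for all large even $n$,
\begin{equation}
t_l\geq n^{\epsilon-1}\qquad\mbox{at}\quad l=\lfloor n^{0.1}\rfloor .
\label{start}
\end{equation}
In Appendix B we show that, as $n\to\infty$, uniformly in $k$ and in the
positive vector $(a_1,\dots,a_m)$,
\begin{eqnarray}
tT_1=o(\Gamma+T_2)&\qquad\mbox{if}\quad1\leq t\leq\sqrt n, \label{twa}\\
tT_0=o(\Gamma+T_1+T_2)&\qquad\mbox{if}\quad n^{\epsilon-1}\leq t\leq1.
\label{twb}
\end{eqnarray}

For $1\leq t\leq\sqrt n$, (\ref{T20}) bounds the right side of (\ref{id}) from
below by
\[
\Gamma/t+(1-1/t)(\Gamma+T_2-tT_1).
\]
For $n^{\epsilon-1}\leq t\leq1$ we write the same right side as
\[
t\Gamma+(1-t)(\Gamma+T_1+T_2-2tT_0)+t\,[T_2-(2t-1)T_0],
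\]
where the square bracket is at least $(1-t)^2T_0$. By (\ref{gain}),
(\ref{twa}) and (\ref{twb}), both expressions are positive for large $n$.
Together with (\ref{late}), this shows that for all even $n\geq n_0$ and all
positive vectors,
\begin{equation}
t\geq n^{\epsilon-1}\quad\Longrightarrow\quad t'>t. \label{mono}
\end{equation}

Now suppose that the ratios $r_{k,l}$ stayed in a compact subset of
$(0,\infty)$. By (\ref{start}) and (\ref{mono}), $t_l$ would eventually
increase to a finite limit $t_*\geq n^{\epsilon-1}$. Take a limit point of the
vectors of ratios. By continuity, both this point and its image under
(\ref{rec}) have smallest ratio $t_*$, which contradicts (\ref{mono}). By
section 4.1, this proves (\ref{allk}) and hence (\ref{even}).

\section{The connectivity constant}

Keeping only walks that cross each block once gives $C_1'\geq(n-2)!\,C_1^n$
for the one-strand numbers $C_{1,l}$. With (\ref{init}) and (\ref{max}), this
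is the lower bound in (\ref{bounds}).

For the upper bound, view the simplex of order $l\geq2$ as $n^{l-1}$ copies of
$K_n$ joined by links. A closed HW uses a positive even number $2k$ of links
at each copy, and the copy can then be filled in $f=(2k-1)!!\,C_{k,1}$ ways.
Dropping the requirement of a single cycle bounds $C_l$ by a sum, over sets of
links, of products of these factors. Each link enters two factors. We apply
the Cauchy--Schwarz inequality to one link after another (a case of Finner's
inequality \cite{Finner}). This bounds the sum by the product of the norms
$(\sum f^2)^{1/2}$, so
\[
\omega^{2n}\leq\sum_{k=1}^m\frac{n!\,[(n-k-1)!]^2}{(n-2k)!}\,
\frac{{2k\choose k}}{4^k[(k-1)!]^2}.
\]
The first fraction is at most $n!\,(n-2)!$, by log-convexity of the factorial.
The second fractions sum to less than $\frac12+\frac38+\frac5{64}+0.03<1$.
This completes the proof of (\ref{bounds}).

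By Stirling's formula the two bounds give
\begin{equation}
\mathrm{e}\,\omega=n-{\textstyle\frac12}\ln n+O(1)\qquad(n\to\infty).
\label{large}
\end{equation}
Moreover, the inequality
$q!\leq\sqrt{2\pi q}\,(q/\mathrm e)^q\mathrm e^{1/(12q)}$ with $q=n-1$ gives
\[
\left(\frac{\mathrm e\,\omega}{n-1}\right)^{2n}\leq
\frac{2\pi\mathrm e^2n}{(n-1)^2}\,\mathrm e^{1/(6n-6)}.
\]
The right side decreases with $n$ and is less than 1 at $n=49$. Hence
$\omega<(n-1)/\mathrm e$ for all $n\geq49$.

\section{Discussion and conclusions}

The contrast between the 5- and 6-simplex found in \cite{SE}, and the parity
rule for closed walks drawn in \cite{EMM}, are now established for all but
finitely many $n$. The proof also confirms the connection with delocalisation
suggested in \cite{SE}. For odd $n$, (\ref{reg}) shows that all numbers of
strands have comparable weight. For even $n\geq n_0$, (\ref{full}) shows that
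almost every closed HW uses all links between the $n$ largest blocks except
for a perfect matching. The approach to this regime is slow. By Appendix A,
the ratios $r_{k,l}$ remain at most $n^{-1/2}$ for $l\leq n^{0.1}$, so no
bounded number of iterations could reveal it for all $n$.

The data collected in \cite{SE} suggested that the Flory value $(z-1)/\mathrm
e$, with $z$ the coordination number, bounds $\omega$ from below on fractals.
Here $z=n$, so this fails for all $n\geq49$. By (\ref{large}) the discrepancy
is unbounded.

We have not evaluated $n_0$, and the present estimates would make it very
large. For the remaining even $n$, sections 4.1 and 4.4 show that (\ref{even})
holds if and only if $t_l\geq\sqrt n$ for some $l$. Each true case therefore
has a finite certificate, but apart from the small values treated in
\cite{Bradley,SE,EMM} these cases remain open. We have not considered open
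walks, or whether the bounded term in (\ref{odd}) converges.

\appendix

\section{The first $n^{0.1}$ iterations}

In both appendices $n$ is large and even, and the implied constants do not
depend on $n$, $k$, $l$ or the weights. Disconnected graphs have weight zero
and are discarded from the families being estimated. We use the double
counting of the switching method \cite{McKay}. Suppose that each member of
$\mathcal F$ admits at least $f$ operations, each multiplying the weight by at
least $w$, and that each result lies in $\mathcal F^*$ and arises in at most
$g$ ways. Then $W(\mathcal F)\leq gW(\mathcal F^*)/(fw)$.

We prove by induction, for $l\leq n^{0.1}$, that
\begin{equation}
r_h\leq5l/n\quad(h\leq n/4),\qquad r_h\leq n^{-1/2}\quad(h<m). \label{H}
\end{equation}
For $l=1$ this follows from (\ref{init}). Assume it at order $l$. Put
$D=5\Lambda l+\ln^2n$, where $\Lambda\geq1$ is an absolute constant chosen
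below. Give each $\Omega_k$ the probability distribution proportional to $W$.

\emph{Degrees.} Let $D\leq\Delta\leq n$ and $\theta=\Delta/(\Lambda n)$. By
(\ref{H}), $r_h\leq\theta$ whenever $2h\leq\Delta$ and $h<m$. Fix a vertex
$v$, and let $w_d$ be the weight of the graphs with $d_v=d$ and all degrees at
most $\Delta$. For $\Delta/2\leq d\leq\Delta$ the vertex $v$ has at least
$d-1$ neighbours, and there are two cases.

If at least $d^2/5$ pairs $x,y$ of these neighbours are non-adjacent, replace
$xvy$ by $xy$. The fractions $p$ in (\ref{ins}), summed over the pairs, total
at most $d/2$, the number of excursions. The resulting weights therefore add
up to at least $(d^2/5-d/2)W(G)/\theta$. Each result arises in at most
$n\Delta/2$ ways.

Otherwise at least $d^2/4$ pairs are adjacent. For all but $d$ of them, each
of $x$ and $y$ is adjacent to a neighbour of $v$ outside the pair. Delete the
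triangle $vxy$. This amounts to removals at $x$ and at $y$, each with $q=2$ in
(\ref{sw}), followed by deletion of a loop. It multiplies the weight by at
least $1/(16\theta^3)$, and each result arises in at most $n^2$ ways.

Together the two cases give
\[
w_d=O\left(\frac{n\Delta\theta+n^2\theta^3}{d^2}\right)w_{d-2}
=O(1/\Lambda)\,w_{d-2}.
\]
Fix $\Lambda$ so that $w_d\leq w_{d-2}/2$. The maximum degree then equals
$\Delta$ with probability at most $n2^{-\Delta/4}$. So it exceeds $D$ with
probability at most $1/n$.

\emph{Common neighbours.} Work in $\Omega_k$ or $\Omega_{k+1}$. Suppose that
all degrees are at most $D$, and that some neighbour $x$ of $i$ is equal or
adjacent to $j$. There are at least $n/2$ internal edges $yz$. All but
$O(D^2)$ of them have both ends distinct from, and non-adjacent to, $i$ and
$x$. For each circuit, one of the two switches of $ix$ with $yz$ just reverses
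a segment, and so gives a circuit of the same weight. The original is
recovered from $x$ and one neighbour each of $i$ and $x$, which leaves
$O(D^3)$ possibilities. This event therefore has probability $O(D^3/n)$.

Call a graph \emph{tame} if its degrees are at most $D$, $i$ and $j$ are
non-adjacent, and $B$ is empty. In both $\Omega_k$ and $\Omega_{k+1}$, tame
graphs have probability at least $1-\eta$, where $\eta=O(n^{-0.7})$.

\emph{The new ratios.} A tame graph of $\Omega_{k+1}$ lies in $\mathcal A_1$
and has $\nu=d_i+d_j-2$, so $d_i\leq\nu\leq2D$. The excursions from $i$ and
from $j$ that begin with $ij$ must return through private neighbours. Hence
$\sum_xp_x=2$, and (\ref{flip}) and (\ref{H}) give
\[
\left(1-\frac2\nu\right)W(G)\leq\frac{5l}n\,\frac1\nu\sum_xW(G_x).
\]
The $n-2k-1$ vertices following $i$ play symmetric roles in $\Omega_k$, so
$\sum_{G\in\mathcal A_1}W(G)/d_i\leq a_k'/(n-2k-1)$. Summing over the tame
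graphs, we obtain
\[
(1-\eta)\,r_k'\leq\frac{5l}n+\frac2{n-2k-1}.
\]
As $l\eta\to0$, this gives $r_k'\leq5(l+1)/n$ for $k\leq n/4$. For every $k$
we also have $(1-\eta)a_{k+1}'\leq W(\mathcal A_1)\leq\eta a_k'$, whence
$r_k'\leq n^{-1/2}$. This completes the induction.

Finally, (\ref{sur}) gives $\Gamma\geq(1-\eta)a_{k+1}'/D$. Graphs with twins
are not tame in $\Omega_k$, so $T_0+T_1\leq\eta a_k'$. Since $\eta D\to0$,
(\ref{id}) implies
\[
t_{l+1}\geq t_l\left(1+\frac1{2D}\right)
=t_l\left(1+\frac1{10\Lambda l+2\ln^2n}\right).
\]
Starting from $t_1\geq2/n$, we find
$\ln(nt_l)\geq(1-o(1))\ln n/(100\Lambda)$ at $l=\lfloor n^{0.1}\rfloor$. This
is (\ref{start}), with $\epsilon=1/(200\Lambda)$.

\section{The weight of configurations with twins}

For (\ref{twa}) put $s=1$ and $E=\Gamma+T_2$. For (\ref{twb}) put $s=0$ and
$E=\Gamma+T_1+T_2$. We divide $\mathcal T_s$ into classes $\mathcal F$, each
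excluding the earlier ones, and show that each satisfies
$tW(\mathcal F)=o(E+tT_s)$. Adding these estimates gives $tT_s=o(E)$, as
required. Set
\[
c=n^{\epsilon/2}/\min(1,t),\qquad\mbox{so that}\qquad
tc\geq n^{\epsilon/2},\quad n^{\epsilon/2}\leq c\leq n^{1-\epsilon/2}.
\]

\subsection*{Classes common to both ranges of $t$}

(i) \emph{$R$ contains at least $c/4$ disjoint internal edges.} Choose
$q=\lceil10/\epsilon\rceil$ of them. Replace the first, $xy$, by the path
$xijy$, and insert $i$ into the others. These $q+1$ insertions give a graph of
$\mathcal G$ whose private neighbours are the $2q$ ends of the chosen edges,
so it arises in $O(1)$ ways. By (\ref{gain}),
\[
tW(\mathcal F)=O((tc)^{-q})\,W(\mathcal G)=O(n^{-1})\,\Gamma .
\]

(ii) \emph{$|R|\geq c$.} A maximal matching in $R$ now covers fewer than $c/2$
vertices. So $R$ contains a set $I$ of $h=\lceil|R|/2\rceil$ mutually
non-adjacent vertices. Add any of the $(h-1)!/2$ cycles through $I$. The
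result lies in $\mathcal T_s$ and has the same $R$. The original is determined
by $I$, for which there are at most $4^h$ choices. Since
$th\geq n^{\epsilon/2}/2$,
\[
W(\mathcal F)\leq\max_{h\geq c/2}\,2h\left(\frac{4\mathrm e}{th}\right)^hT_s
=o(T_s).
\]

(iii) \emph{$B$ retains at least $n^{0.6}$ non-edges whenever at most 100 of
its vertices are deleted.} For $0\leq q\leq50$, let
$\mathcal X_q\subset\mathcal A_s$ and $\mathcal Y_q\subset\mathcal A_{s+1}$
consist of the graphs with $\nu=2q$ that have this property with $100-2q$ in
place of 100. For a non-edge $uv$ in $B$, switch $iu,jv\to ij,uv$. The new
edges are joined by $ju$, so the weight falls by a factor of at most 3. The
switch maps $\mathcal X_q$ into $\mathcal Y_{q+1}\cap\mathcal G$. Each result
arises in $O(1)$ ways, because $u$ and $v$ have become private. As
$t\leq\sqrt n$,
\[
tW(\mathcal X_q)=O(n^{-0.1})\,W(\mathcal Y_{q+1}\cap\mathcal G)\qquad(q<50).
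\]
On the other hand, summing (\ref{sur}) over $\mathcal Y_q$ gives
$W(\mathcal Y_q)\leq\Gamma+tW(\mathcal X_q)$ for $q\geq1$. Using these two
inequalities alternately, and (\ref{gain}) at the last step, we obtain
\[
tW(\mathcal F)\leq tW(\mathcal X_0)
=O(n^{-0.1})\,\Gamma+O(n^{-5})\,W(\mathcal G)=o(\Gamma).
\]

In every remaining graph $|R|<c$, and there is a set $Q\subset B$ with
$|B\setminus Q|\leq100$ that spans fewer than $n^{0.6}$ non-edges. In
particular $|Q|=n-o(n)$.

\subsection*{Changing the distinguished pair}

Let $\mathcal D$ be a set of degrees. Let $\mathcal F\subset\Omega_{k+1}$ be a
family, defined without reference to vertex labels other than $i$ and $j$, in
each graph of which
\begin{itemize}
\item at least $n/10$ external edges have both ends in $B$, with degrees in
$\mathcal D$;
\item $j$ belongs to a set of at most $\tau$ vertices determined by $i$ and
the internal edges.
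\end{itemize}
Then
\begin{equation}
W(\mathcal F)=O(\tau/n)\,W(\{G\in\Omega_{k+1}:d_i,d_j\in\mathcal D\}).
\label{mark}
\end{equation}
To prove this, allow the external edges to form any matching of size $k+1$,
with one edge marked and oriented to play the role of $ij$. This multiplies
both sides by the same factor. Choose two external edges $uv$ and $xy$ as in
the first condition. Switch the external edges $ij,uv\to iu,jv$, and move the
mark to $xy$. There are at least $n^2/200$ choices. The new edges are joined
by the internal edge $ju$, so the weight falls by a factor of at most 3. The
internal edges are unchanged, and the original is determined by the former $i$
and $j$. This leaves at most $n\tau$ possibilities, and (\ref{mark}) follows.

\subsection*{Remaining classes for $1\leq t\leq\sqrt n$}

Here $c\leq n^{0.05}$. We regard $\mathcal T_1$ as part of $\Omega_{k+1}$, so
that $i$ and $j$ are non-adjacent.

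(iv) \emph{There are at least $n/10$ non-edges.} At most $2n^{0.05}$ vertices
lie outside $Q$. So there are $O(n^{1.05})$ non-edges in all, and some
$v\notin Q$ has at least $n^{0.9}$ non-neighbours in $Q$. Clearly $v\neq i,j$.
Insert $v$ into any of the at least $n^{1.8}/4$ internal edges between these
non-neighbours. The weight does not decrease, and the result lies in
$\mathcal T_1$. The original is determined by a non-edge of the result and by
one of its $O(n^{0.15})$ vertices with at least $n^{0.9}-2$ non-neighbours.
Hence $W(\mathcal F)=O(n^{-0.6})\,T_1$.

(v) \emph{There are fewer than $n/10$ non-edges.} More than $4n/5$ vertices
are adjacent to all others. They lie in $B$. Since $n-1$ is odd, they carry
external edges and have degree $n$. At least $3n/10$ external edges therefore
join two of them. Also, $j$ is one of at most $c+1$ non-neighbours of $i$. A
graph with $d_i=d_j=n$ lies in $\mathcal T_2$, so (\ref{mark}) with
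$\mathcal D=\{n\}$ gives $tW(\mathcal F)=O(tc/n)\,T_2=o(T_2)$.

This proves (\ref{twa}).

\subsection*{Remaining classes for $n^{\epsilon-1}\leq t\leq1$}

Here $tc=n^{\epsilon/2}$. Put $L=\ln n$. Call a vertex $v$ \emph{light} if
$k_v\geq2$ and $r_{k_v-1}\leq L$, and \emph{heavy} otherwise. Let $H$ be the
weight of the graphs in $\mathcal A_1\cup\mathcal A_2$ in which $i$ and $j$
are both heavy. If such a graph has $\nu>0$, then (\ref{flip}) gives
$\gamma(G)\geq(1-t/L)W(G)\geq W(G)/2$. Hence $H\leq2E$.

For $G\in\mathcal T_0$, let $G^+\in\mathcal T_2$ be obtained by adding two
edges $ij$. Since $k_i=k_j$, we have $W(G^+)\geq r_{k_i}^2W(G)$.

(iv$'$) \emph{$r_{k_i}>L$.} Then $W(\mathcal F)\leq T_2/L^2$.

(v$'$) \emph{$B$ contains at least $2n^{\epsilon/2}L^2$ light vertices.} At
least half of them lie in $Q$. For each such $u$, replace $iuj$ by $ij$. As
$u$ has a neighbour in $Q$, it stays within distance 2 of $i$, and the weight
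is multiplied by at least $1/(4L)$. The result lies in $\mathcal T_1$ and has
$u$ in its set $R$, so it arises in at most $c+1$ ways. Thus
$tW(\mathcal F)=O(1/L)\,T_1$.

(vi$'$) \emph{All other graphs.} Now all but $o(n)$ vertices are heavy and lie
in $Q$.

Suppose first that $k\leq n/4$. The at least $n/2$ vertices without an
external edge play symmetric roles in $\Omega_k$, so we may average over the
choice of $(i,j)$ among them. In a given graph at most $n(c+1)$ choices put
the graph in the present class, because $j$ must be one of at most $c+1$
non-neighbours of $i$. If there is any such choice, then at least $n^2/5$
choices give an adjacent heavy pair, and these contribute to $H$. Hence
$W(\mathcal F)=O(c/n)\,H=o(E)$.

Suppose next that $k>n/4$. We apply (\ref{mark}) to the graphs $G^+$, with
$\mathcal D$ the set of degrees that make a vertex heavy. At least $n/4-o(n)$
external edges satisfy the first condition. Since $r_{k_i}\leq L$, the vertex
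$j$ is a light neighbour of $i$ in $G^+$, and there are at most
$\tau=2n^{\epsilon/2}L^2+1$ of these. Using $W(G^+)\geq t^2W(G)$ and
$tn\geq n^\epsilon$, we conclude that
\[
tW(\mathcal F)=O\left(\frac\tau{tn}\right)H=O(L^2n^{-\epsilon/2})\,E=o(E).
\]
This proves (\ref{twb}).

\end{document}
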